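\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Gabor orthonormal bases and lattice tilings: a short proof of the Lai--Mayeli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\R^{2d}$ be a lattice of density one, generated by a lower block triangular matrix whose diagonal blocks $A$ and $B$ make $A^tB$ an integer matrix. Lai and Mayeli proved that a bounded set $K$ must be a fundamental domain of $A(\Z^d)$, and hence a spectral set, if $\G(|K|^{-1/2}\chi_K,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$. We give a short proof which needs only the uniqueness of Fourier coefficients and the first and last points of a finite set. It removes the assumption that $K$ is bounded, and it applies to every window that vanishes outside a set of finite measure.
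\end{abstract}

\maketitle

{\bf Keywords:} Gabor orthonormal bases, lattice tilings, spectral sets, periodization.

\section{Introduction}

For $g\in L^2(\R^d)$ and $(a,b)\in\R^d\times\R^d$, write
$$
\pi(a,b)g(x)=e^{2\pi i\langle b,x\rangle}g(x-a).
$$
The {\it Gabor system} with window $g$ along a countable set $\Lambda\subset\R^{2d}$ is the family $\G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. We are concerned with what orthonormality of this family says about a set $K$ when $g$ is a multiple of the indicator function $\chi_K$. All sets are Lebesgue measurable, and $|K|$ is the measure of $K$.

\begin{definition}[Fundamental domains and spectra]
Let $0<|K|<\infty$ and let $\Gamma\subset\R^d$ be countable. If almost every point lies in exactly $N$ of the sets $K+\gamma$, $\gamma\in\Gamma$, then $K$ {\it multi-tiles} by $\Gamma$ at level $N$. For $N=1$ we say that $K$ {\it tiles}. A set that tiles by a lattice is a {\it fundamental domain} of that lattice, so null sets are disregarded in this notion. Finally, $K$ is {\it spectral} with {\it spectrum} $\Sigma$ if $\{e^{2\pi i\langle s,x\rangle}\}_{s\in\Sigma}$ is an orthogonal basis of $L^2(K)$.
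\end{definition}

Fuglede \cite{Fug} showed that a set tiles by a lattice exactly when the dual lattice is a spectrum for it. Analogous questions for Gabor bases along product sets were studied by Liu and Wang \cite{LW} and by Dutkay and Lai \cite{DL}. For general $\Lambda$, Lai and Mayeli \cite{LM} raised the following question.

\begin{problem}[Fuglede-Gabor Problem]\label{FG}
Must $K$ tile and be spectral whenever $\G(|K|^{-1/2}\chi_K,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$?
\end{problem}

Their work centers on the lattices
\begin{equation}\label{lattice}
\Lambda=\begin{pmatrix}A&O\\ C&B\end{pmatrix}(\Z^{2d})=\{(Am,\,Cm+Bn):m,n\in\Z^d\},\qquad |\det(AB)|=1,
\end{equation}
where $A,B,C$ are real $d\times d$ matrices. Write $B^{-t}=(B^t)^{-1}$. Han and Wang \cite{HW} had shown that every common fundamental domain of $A(\Z^d)$ and $B^{-t}(\Z^d)$ gives an orthonormal basis along \eqref{lattice}. The main theorem of Lai and Mayeli \cite[Theorem 1.4]{LM} is the converse, for bounded $K$ and integral $A^tB$.

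More is known in dimension one. Liu \cite{Liu} described the compactly supported orthonormal windows for $\Z^2$, and Liehr \cite{Liehr} recently did so for every lattice in $\R^2$. For the lattices \eqref{lattice}, Liehr dilates the window, multiplies it by a chirp $e^{\pi i cx^2}$, and applies Liu's theorem. A chirp changes only the symmetric part of $A^tC$, so this reduction does not cover a general $C$ when $d\ge2$.

\noindent{\bf Main Results of the paper.} Our purpose is a short, self-contained proof of the theorem of Lai and Mayeli. We obtain it without the boundedness assumption.

\begin{theorem}\label{main}
Let $\Lambda$ be as in \eqref{lattice}, with $A^tB$ an integer matrix, and let $K\subset\R^d$ satisfy $0<|K|<\infty$. If $\G(|K|^{-1/2}\chi_K,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$, or merely an orthonormal system, then $K$ is a common fundamental domain of $A(\Z^d)$ and $B^{-t}(\Z^d)$. Thus $K$ tiles by $A(\Z^d)$, and it has the spectrum $B(\Z^d)$.
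\end{theorem}

The proof in \cite{LM} normalizes the lattice and shows, through a Key Lemma, that $K$ is a multi-tile. It then cuts $K$ into finitely many pieces according to the way $K$ meets the cosets of $\Z^d$. By comparing these pieces it finds one shift $m$ for which $K\cap(K+m)$ has positive measure and disjoint integer translates. A completeness criterion for exponentials on such sets gives a contradiction unless $K$ tiles. Finding this shift is the main work, and for unbounded multi-tiles it need not exist \cite[Proposition 4.1 and Example 6.3]{LM}.

We avoid that step by first turning orthogonality into a pointwise identity, valid for all shifts at once. We can then fix a single coset and choose the shift for that coset alone. No normalization, Key Lemma, decomposition or completeness criterion is needed.

Neither of our two ingredients is new. Periodization is a standard tool in Gabor analysis (see e.g.\ \cite{Gro}). The difference of the lexicographically extreme points already appears in \cite[Proposition 4.1]{LM}, and it is the classical leading-term argument for units in group rings (cf.\ Higman \cite{Hig}). The simplification comes from applying it on one coset at a time.

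The same argument extends the description of Liu and Liehr \cite[Theorem 1.2]{Liehr} to every dimension and to supports of finite measure.

\begin{theorem}\label{windows}
Let $\Lambda$ be as in Theorem \ref{main}. Let $g\in L^2(\R^d)$, and suppose that $K=\{x:g(x)\neq0\}$ has finite measure. Then $\G(g,\Lambda)$ is an orthonormal basis if and only if $K$ is a fundamental domain of $A(\Z^d)$ and $|g|=|K|^{-1/2}\chi_K$ a.e.
\end{theorem}

For completeness we also recover the other results stated in the introduction of \cite{LM}. They play no part in the proof of Theorem \ref{main}. The first is the Key Lemma \cite[Lemma 1.3]{LM}, whose original proof uses Ron--Shen duality. The second is \cite[Theorems 1.5 and 1.6]{LM}, now without boundedness.

\begin{proposition}\label{multi}
Let $\Lambda$ be any lattice of the form \eqref{lattice}, and let $0<|K|<\infty$. If $\G(|K|^{-1/2}\chi_K,\Lambda)$ is an orthonormal basis, then $N=|K||\det B|$ is an integer. Up to null sets, $K$ is a disjoint union of $N$ fundamental domains of $A(\Z^d)$, and also of $N$ fundamental domains of $B^{-t}(\Z^d)$.
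\end{proposition}

\begin{corollary}\label{other}
Let $0<|K|<\infty$ and let $\G(|K|^{-1/2}\chi_K,\Lambda)$ be an orthonormal basis. Then $K$ tiles and is spectral in each of the following cases.
\begin{enumerate}
\item $d=1$ and $\Lambda$ is a rational lattice of density one.
\item $\Lambda=\begin{pmatrix}T&D\\ O&T^{-t}\end{pmatrix}(\Z^{2d})$, where $T$ is invertible and $T^{-1}D$ is rational and symmetric.
\end{enumerate}
\end{corollary}

{\bf Outline of the paper.} Section \ref{prelim} recalls two textbook facts, and Section \ref{secmain} contains the whole proof of Theorem \ref{main}. The additional results are proved in Sections \ref{secwindows} and \ref{secother}. Section \ref{examples} illustrates the hypotheses, and Section \ref{open} lists what the argument leaves open.

\section{Preliminaries}\label{prelim}

Throughout the paper, $\Gamma=B^{-t}(\Z^d)$ and $Q=B^{-t}([0,1)^d)$. Both facts below can be found in \cite[Chapter VII]{SW}, after a linear change of variable.

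\noindent{\bf 1. Fourier series.} The $\Gamma$-periodic functions $e^{2\pi i\langle Bn,x\rangle}$, $n\in\Z^d$, form an orthogonal basis of $L^2(Q)$, and a function in $L^1(Q)$ is determined a.e.\ by its integrals against them. Periodic functions have the same integral over all fundamental domains of $\Gamma$, so any of these may replace $Q$. In particular, each of them has the spectrum $B(\Z^d)$.

\noindent{\bf 2. Periodization.} For $h\in L^1(\R^d)$, put $Ph(x)=\sum_{y\in x+\Gamma}h(y)$. By Fubini's theorem the series converges absolutely a.e., its sum is a $\Gamma$-periodic function in $L^1(Q)$, and
\begin{equation}\label{period}
\int_Q Ph(x)\,e^{-2\pi i\langle Bn,x\rangle}dx=\int_{\R^d}h(y)\,e^{-2\pi i\langle Bn,y\rangle}dy,\qquad n\in\Z^d.
\end{equation}

\section{Proof of Theorem \ref{main} - Lower triangular matrices}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
The integer matrix $B^tA$ has determinant $\pm1$, so it maps $\Z^d$ onto itself. Hence $A(\Z^d)=\Gamma$.

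For $m\in\Z^d$ let $h_m(y)=\chi_{K\cap(K+Am)}(y)\,e^{-2\pi i\langle Cm,y\rangle}$. With $h=h_m$, the right side of \eqref{period} is $\langle\chi_K,\pi(Am,Cm+Bn)\chi_K\rangle$. This equals $|K|$ if $m=n=0$, and it vanishes otherwise. By the uniqueness of Fourier coefficients, and since $\Z^d$ is countable, almost every $x$ satisfies
\begin{equation}\label{pointwise}
Ph_0(x)=|K|/|Q|\qquad\text{and}\qquad Ph_m(x)=0\quad\text{for all }m\ne0.
\end{equation}

Fix such an $x$ and let $F=K\cap(x+\Gamma)$. Since $Am\in\Gamma$,
$$
Ph_m(x)=\sum_{y\in F\cap(F+Am)}e^{-2\pi i\langle Cm,y\rangle}.
$$
Taking $m=0$ shows that $F$ has $|K|/|Q|$ points, so it is finite and non-empty. Let $u$ be its first point and $v$ its last point in the lexicographic order of $\R^d$. As $v-u\in\Gamma$, we can write $v-u=Am$ with $m\in\Z^d$. Translations preserve the order, so $v$ is both the last point of $F$ and the first point of $F+Am$. Therefore
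$$
F\cap(F+Am)=\{v\},
$$
and $|Ph_m(x)|=1$. By \eqref{pointwise}, $m=0$. Thus $u=v$, and $F$ is a single point.

This holds for almost every $x$, so $K$ is a fundamental domain of $\Gamma=A(\Z^d)=B^{-t}(\Z^d)$. Like every such domain, it has the spectrum $B(\Z^d)$.
\end{proof}

\section{Proof of Theorem \ref{windows} - General windows}\label{secwindows}

\begin{proof}[Proof of Theorem \ref{windows}]
Suppose that $\G(g,\Lambda)$ is orthonormal. We repeat Section \ref{secmain} with the integrable functions
$$
h_m(y)=g(y)\overline{g(y-Am)}\,e^{-2\pi i\langle Cm,y\rangle}.
$$
As before, almost every $x$ satisfies $Ph_0(x)=1/|Q|$ and $Ph_m(x)=0$ for all $m\neq0$. The first identity shows that $F=K\cap(x+\Gamma)$ is non-empty. It is finite for almost every $x$, because it has $P\chi_K(x)$ points and $\chi_K\in L^1(\R^d)$. Choose $u,v,m$ as before. Then $|Ph_m(x)|=|g(v)g(u)|\ne0$, so $m=0$, $F=\{v\}$ and $|g(v)|^2=1/|Q|$. Hence $K$ is a fundamental domain of $\Gamma=A(\Z^d)$, $|K|=|Q|$, and $|g|=|K|^{-1/2}\chi_K$ a.e.

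Conversely, suppose that $K$ and $g$ have this form. The sets $K+Am$ are fundamental domains of $\Gamma$ and partition $\R^d$ up to a null set. For fixed $m$, the functions $\pi(Am,Cm+Bn)g$ are the exponentials $|K|^{-1/2}e^{2\pi i\langle Bn,x\rangle}$ on $K+Am$, all multiplied by the same function of modulus one. They form an orthonormal basis of $L^2(K+Am)$, and the union of these bases is an orthonormal basis of $L^2(\R^d)$.
\end{proof}

\section{Proof of Proposition \ref{multi} and Corollary \ref{other} - Other lattices}\label{secother}

\begin{proof}[Proof of Proposition \ref{multi}]
The derivation of \eqref{pointwise} did not use the integrality of $A^tB$. Its first identity says that $K$ multi-tiles by $\Gamma$ at level $N=|K|/|Q|=|K||\det B|$.

Now let $E$ be a measurable subset of a translate of $Q$. We apply Parseval's identity first to the Gabor basis, and then to Fourier series on that translate:
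$$
|E|=\frac1{|K|}\sum_{m}\sum_{n}\left|\int_{E\cap(K+Am)}e^{-2\pi i\langle Cm+Bn,x\rangle}dx\right|^2=\frac{|Q|}{|K|}\int_E\sum_m\chi_{K+Am}(x)\,dx.
$$
Since $E$ is arbitrary, $K$ also multi-tiles by $A(\Z^d)$ at level $N$.

To split $K$, list either lattice as $\gamma_1,\gamma_2,\dots$. For almost every $x$ in a fundamental parallelepiped of that lattice, exactly $N$ terms of the sequence $x+\gamma_1,x+\gamma_2,\dots$ lie in $K$. Put the $j$-th of them in $K_j$. The sets $K_1,\dots,K_N$ are disjoint measurable fundamental domains, and they cover $K$ up to a null set.
\end{proof}

For the corollary we need to recognize the lattices of Theorem \ref{main}. Let
$$
p(a,b)=a\qquad\text{and}\qquad\sigma\big((a,b),(a',b')\big)=\langle a,b'\rangle-\langle a',b\rangle .
$$
Recall that the density of a lattice $M(\Z^{2d})$ is $|\det M|^{-1}$.

\begin{lemma}\label{recognize}
Let $\Lambda\subset\R^{2d}$ be a lattice of density one. If $p(\Lambda)$ is discrete and $\sigma$ is integer-valued on $\Lambda\times\Lambda$, then $\Lambda$ has the form \eqref{lattice} with $A^tB$ an integer matrix.
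\end{lemma}

\begin{proof}
The discrete group $p(\Lambda)$ spans $\R^d$, so it has a basis $a_1,\dots,a_d$. Choose points $(a_j,c_j)\in\Lambda$. Then $\Lambda$ is the direct sum of the group they generate and $\Lambda\cap\ker p$. The latter group therefore has rank $d$, and so has a basis $(0,b_1),\dots,(0,b_d)$. The matrices $A,B,C$ with columns $a_j,b_j,c_j$ satisfy \eqref{lattice}, and $(A^tB)_{ij}=\sigma\big((a_i,c_i),(0,b_j)\big)\in\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{other}]
By Theorem \ref{main}, it is enough to check the hypotheses of Lemma \ref{recognize}. In case (1), $p(\Lambda)\subset q^{-1}\Z$ for some integer $q\ge1$. Moreover $\sigma$ is the determinant, which is integer-valued on a planar lattice of density one.

In case (2) the density is one, and the points of $\Lambda$ are $\lambda_{m,n}=(T(m+Sn),T^{-t}n)$ with $S=T^{-1}D$. If $q$ is a common denominator of the entries of $S$, then $p(\Lambda)\subset q^{-1}T(\Z^d)$. Since $S$ is symmetric,
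\[
\sigma(\lambda_{m,n},\lambda_{m',n'})=\langle m+Sn,n'\rangle-\langle m'+Sn',n\rangle=\langle m,n'\rangle-\langle m',n\rangle\in\Z.\qedhere
\]
\end{proof}

\section{Examples}\label{examples}

The first example shows what is gained by letting the shift depend on the coset.

\begin{example}
Take $d=1$, $A=B=1$, and the unbounded set of \cite[Example 6.3]{LM}:
$$
K=[0,1)\cup\bigcup_{j\ge1}\big((I_j-j)\cup(I_j+j)\big),\qquad I_j=[1-2^{1-j},\,1-2^{-j}).
$$
For $x\in I_j$ we have $F=\{x-j,x,x+j\}$. Given $m\neq0$, the set $F\cap(F+m)$ has two points whenever $x\in I_{|m|}$, so no shift serves all cosets at once. However, for $x\in I_j$ the shift $m=2j$ leaves only the point $x+j$, and this already violates \eqref{pointwise}.
\end{example}

The next two show that the remaining hypotheses cannot be dropped.

\begin{example}
Let $K=[0,2]\times[0,1]$, $A=I$, $B=\mathrm{diag}(1/2,2)$, and let the entry $c_{21}$ of $C$ be an odd integer. By \cite[Example 6.1]{LM}, $K$ gives an orthonormal basis, although it is not a fundamental domain of $\Z^2$. Here $v-u=(0,1/2)$ for almost every $x$. This vector is not in $A(\Z^2)$, so the shift needed in Section \ref{secmain} is unavailable.
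\end{example}

\begin{example}
Let $g(x)=\sin(\pi x)/(\pi x)$, whose Fourier transform is $\chi_{[-1/2,1/2]}$. Then $\G(g,\Z^2)$ is an orthonormal basis, while $|g|$ is not a multiple of an indicator function. Thus Theorem \ref{windows} fails without the assumption $|K|<\infty$.
\end{example}

\section{Discussions and Open problems}\label{open}

Sections \ref{secmain} and \ref{secwindows} never use that $Cm$ depends linearly on $m$. Theorems \ref{main} and \ref{windows} therefore hold, with the same $A$ and $B$, for every set $\{(Am,\,c_m+Bn):m,n\in\Z^d\}$ in which $c_0=0$ and the other vectors $c_m\in\R^d$ are arbitrary.

The argument does not settle Problem \ref{FG} when $A^tB$ is not an integer matrix. Nor does it apply when $p(\Lambda)$ is not discrete. For $d=1$, Liehr \cite[Theorem 1.1]{Liehr} proved that such a lattice admits no orthonormal basis with a compactly supported window. We do not know whether compactness can be relaxed there as well.

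\begin{problem}
Let $\Lambda\subset\R^2$ be a lattice for which $p(\Lambda)$ is not discrete. Can $\G(g,\Lambda)$ be an orthonormal basis if $g$ vanishes outside a set of finite measure?
\end{problem}

\end{document}
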